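\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,tikz}
\usetikzlibrary{calc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quadrilateral meshes for PSLGs: a short proof]
{A short proof of the quadrilateral meshing theorem for PSLGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Bishop's theorem that a
planar straight line graph with $n$ vertices can be meshed by $O(n^2)$
quadrilaterals whose angles lie between $60^\circ$ and $120^\circ$, apart
from smaller angles already present in the graph.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

In this paper we give a short proof of the following result of Bishop
\cite{B-quad}:

\begin{thm} \label{main}
Every planar straight line graph (PSLG) with $n$ vertices has a conforming
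mesh by $O(n^2)$ quadrilaterals in which every angle is at most
$120^\circ$ and every new angle is at least $60^\circ$.
\end{thm}

The last condition means that a mesh angle below $60^\circ$ must be an
undivided angle between two edges of the graph. The remaining terms are
defined in Section \ref{defns}.

For simple polygons, Bern and Eppstein \cite{BE} obtained the bound
$120^\circ$ with $O(n)$ elements and showed that it cannot be lowered.
Bishop \cite{B-opt} added the bound $60^\circ$, using conformal maps,
hyperbolic tessellations and the thick/thin decomposition of
\cite{B-time}. His proof of Theorem \ref{main} applies that construction
to each face, treats the thin parts by a theorem on trapezoid dissections
from \cite{B-non}, and joins the resulting meshes using several kinds of
``sinks''. Examples in \cite{B-quad} show that none of the three bounds in
the theorem can be improved.

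Our proof uses none of these results. The only fact we quote is that a
PSLG can be extended to a triangulation. The idea is to allow, at first, a
second kind of cell: a triangle with two angles strictly between
$60^\circ$ and $120^\circ$, which we call a spike. There are then three
things to do:
\begin{enumerate}
\item cut each triangle of a triangulation into $O(1)$ spikes and
rectangles;
\item make neighboring triangles agree, by drawing $O(n)$ paths that are
allowed to merge and that cross each spike $O(1)$ times;
\item remove the spikes, two at a time, with one fixed pattern.
\end{enumerate}
The same pattern handles the points where paths merge and the vertices of
the triangulation.

Several ingredients come from earlier work. Mitchell \cite{Mitchell} and
Tan \cite{Tan} eliminate large angles from triangulations with paths that
may bend and merge. Triangles with a marked vertex, the use of incircles,
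and paths that run nearly parallel to the bases of isosceles triangles are
taken from \cite{B-non}. So is the principle behind Section \ref{paths},
that a strip which keeps returning is long compared with its width,
although we do not need the return regions constructed there. Doubling a
mesh to correct parity and the three-piece mesh of a sector are both in
\cite{B-quad}; for the latter see also \cite{BE}. The pattern in (3) is a
version of the three-to-one transitions familiar in quadrilateral meshing,
and its central kite also appears in Eppstein's meshes \cite{Eppstein}.

Section \ref{defns} fixes terminology. Sections \ref{triangle},
\ref{paths} and \ref{needles} carry out (1), (2) and (3). Section
\ref{vertex} applies (3) around a vertex, and Section \ref{proof} puts the
pieces together.

\section{Meshes, spikes and ladders} \label{defns}

A {\bf PSLG} $\Gamma$ consists of finitely many points in the plane (its
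vertices) and segments joining them (its edges), where the interior of an
edge meets no vertex and no other edge. Its {\bf faces} are the bounded
components of its complement. A {\bf mesh} is a finite family of convex
polygons, called {\bf cells}, any two of which are disjoint or meet in a
common vertex or a common side. It {\bf conforms} to $\Gamma$ if its union
is the closure of the union of the faces, the interiors of its cells miss
$\Gamma$, and every vertex of $\Gamma$ in its union is a mesh vertex.

Following \cite{B-quad}, we call a quadrilateral {\bf nice} if its angles
lie in $[60^\circ,120^\circ]$. An angle is {\bf strict} if it lies in the
open interval $(60^\circ,120^\circ)$; its supplement is then strict too. A
{\bf spike} is a triangle with a marked vertex, the {\bf apex}, whose other
two angles are strict. The sides at the apex are the {\bf legs} and the
third side is the {\bf base}. A {\bf strict cell} is a spike or a
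quadrilateral with four strict angles. A strict cell stays strict if its
vertices are moved slightly.

The following fact is essentially Lemma 4.1 of \cite{B-non}.

\begin{lemma} \label{split}
A segment that divides two opposite sides of a nice quadrilateral in the
same ratio cuts it into two nice quadrilaterals, which are strict if the
original is. A segment from the apex of a spike to an interior point of its
base cuts it into two spikes.
\end{lemma}

\begin{proof}
Let the cell be $abcd$, where $c=d$ is the apex in the case of a spike. If
$x=(1-t)a+tb$ and $y=(1-t)d+tc$, then $y-x=(1-t)(d-a)+t(c-b)$. So the
direction of $xy$ lies between those of $ad$ and $bc$.
\end{proof}

To {\bf double} a mesh of quadrilaterals and spikes, cut each quadrilateral
into four by joining the midpoints of opposite sides. Cut each spike into
two spikes and two trapezoids by the median from its apex and the segment
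joining the midpoints of its legs. Every edge gains exactly its midpoint,
so the result is a mesh. By Lemma \ref{split}, doubling preserves niceness
and strictness.

A {\bf ladder} is a sequence of distinct strict cells of a mesh in which
consecutive cells share a side, called a {\bf rung}. Either the sequence is
cyclic, or it begins and ends with two {\bf end spikes}, whose bases are
rungs. Every other cell must be a quadrilateral whose two rungs are
opposite sides, or a spike whose two rungs are its legs. A spike of the
latter kind is a {\bf needle}. The sides that are not rungs form two
polygonal curves, the {\bf rails}.

We will make ladders by cutting up spikes. A {\bf rung of a spike} with
apex $v$ is a segment $xy$, with $x\ne v$ on one leg and $y\ne v$ on the
other, that meets both legs at strict angles. If the apex angle is $\beta$,
the law of sines shows that this is equivalent to
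\begin{equation} \label{ratio}
\frac1\lambda<\frac{|vx|}{|vy|}<\lambda,
\qquad \lambda=\frac{\sin(60^\circ+\beta)}{\sin 60^\circ}.
\end{equation}
Given a finite set of rungs of a spike, its {\bf surplus} is twice the
number of rungs minus the number of distinct endpoints. If no two of the
rungs cross, they cut the spike into strict cells, and the surplus counts
the pairs of consecutive rungs with a common endpoint, that is, the
needles.

\section{Meshing a triangle} \label{triangle}

\begin{lemma} \label{template}
Suppose $T$ is a triangle with incenter $I$, and $O(1)$ directions pointing
into $T$ are prescribed at $I$ and at the vertices of $T$. Then $T$ has a
mesh by $O(1)$ rectangles and spikes with the following properties.
\begin{enumerate}
\item The apex of each spike is $I$ or a vertex of $T$; in the second case
we call the spike {\bf outer}. Every cell containing one of these four
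points is a spike with that apex, and there is an edge in each prescribed
direction.
\item Each rectangle and each outer spike belongs to one of a family of
ladders, called {\bf bands}, no two of which share a cell. A band consists
of two end spikes with a (possibly empty) row of rectangles between them.
\item Each edge on $\partial T$ is either a leg of an outer spike, or the
bottom of a stack of rectangles. The vertical sides of these rectangles are
rungs of bands, and the top of the stack is the base of a spike with apex
$I$ that is in no band.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $T$ into six right triangles $vfI$, where $v$ is a vertex of $T$ and
$f$ is the foot of the perpendicular from $I$ to a side at $v$. Fix a small
$h>0$, the same for all six. Let $w$ move across $vfI$ at height $h$ above
$vf$, starting on $fI$ and ending on $vI$, and put $\phi=\angle wvf$ and
$\psi=\angle wIf$. The sum $\phi+\psi$ increases from a value below
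$30^\circ$ to $90^\circ$. When it equals $30^\circ$ both terms are
positive, so slightly later we have
\[ \phi<30^\circ,\qquad \psi<30^\circ,\qquad \phi+\psi>30^\circ. \]
Fix such a $w$, using mirror images in the two right triangles that share
$vI$. Let $g$ be the foot of the perpendicular from $w$ to $vf$, and let
the bisector of $\angle vwI$ meet $vI$ at $b$. See Figure \ref{fig1}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.35]
\fill[gray!25] (-0.7,0) rectangle (0.6,0.9);
\draw[thick] (-5,0)--(3,0)--(0,2.5)--cycle;
\draw (-0.7,0) rectangle (0.6,0.9);
\draw (-5,0)--(-0.7,0.9)--(0,2.5)--(0.6,0.9)--(3,0);
\draw (-0.7,0.9)--(-1.422,1.789);
\draw (0.6,0.9)--(1.2,1.5);
\draw[dotted] (0,0)--(0,2.5);
\node[below] at (-5,0) {$v$};
\node[below] at (3,0) {$v'$};
\node[above] at (0,2.5) {$I$};
\node[below] at (0,0) {$f$};
\node[below] at (-0.7,0) {$g$};
\node[below] at (0.6,0) {$g'$};
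\node at (-0.5,0.7) {$w$};
\node at (0.38,0.72) {$w'$};
\node[above left] at (-1.422,1.789) {$b$};
\node[above right] at (1.2,1.5) {$b'$};
\end{tikzpicture}
\caption{\label{fig1} The part of the mesh between the side $vv'$ of $T$
and the incenter. The dotted segment is not an edge.}
\end{figure}

The triangle $vgw$ is a spike with base angles $90^\circ$ and
$90^\circ-\phi$. Since $\angle vwI=90^\circ+\phi+\psi$, the triangles $vwb$
and $Iwb$ have angles in $(60^\circ,75^\circ)$ at $w$. The angle of each at
$b$ is an exterior angle of the other, so it exceeds $60^\circ$. These two
angles are supplementary, so both are strict. Thus $vwb$ and $Iwb$ are
spikes with apexes $v$ and $I$.

Use primes for the right triangle on the other side of $fI$. Then $gww'g'$
is a rectangle, and $Iww'$ is a spike with base angles $90^\circ-\psi$ and
$90^\circ-\psi'$. This gives a mesh of $T$ by $3$ rectangles and $21$
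spikes. Its bands are the triangles $vwI$ and the trapezoids $vww'v'$.

For each prescribed direction that is not yet an edge, draw a segment in
that direction from the apex to the base of a spike. Continue perpendicular
to the base across any rectangles beyond it. We arrive either at
$\partial T$, where we stop, or at the base of another spike, where we
continue to its apex. This splits a band lengthwise, or splits a stack and
the spike above it. By Lemma \ref{split} the stated properties are
preserved.
\end{proof}

\section{Making paths end} \label{paths}

The meshes of adjacent triangles need not match. The next lemma repairs
this and is the source of the quadratic bound.

\begin{lemma} \label{path lemma}
Suppose we are given $m$ isosceles spikes with disjoint interiors and apex
angles at most $30^\circ$, such that a spike containing the apex of another
has the same apex. Let $X$ be a set of $O(m)$ points that contains both
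ends of every base, but no apex. Then we can choose rungs of the spikes so
that, if $S$ consists of $X$ and the endpoints of the chosen rungs,
\begin{enumerate}
\item a point of $S$ on a leg of a spike is an endpoint of a chosen rung of
that spike;
\item each spike has $O(m)$ chosen rungs;
\item the sum of the surpluses of all the spikes is $O(m)$;
\item all but $O(m)$ points of $S$ are interior to the union of the spikes.
\end{enumerate}
\end{lemma}

\begin{proof}
A point on a leg that is not an apex and is not in $X$ lies on a leg of at
most one other spike. If there is such a spike, the two legs are collinear
and the two spikes together cover a neighborhood of the point.

A {\bf path} is a sequence $z_0,\dots,z_k$, $k\geq1$, where $z_{i-1}z_i$ is
a rung of a spike $\Delta_i$ and $\Delta_{i+1}\neq\Delta_i$. A rung is
{\bf level} if it is parallel to the base. The {\bf trace} from
$(z_0,\Delta_1)$ is the longest path of level rungs with this beginning
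that has no intermediate point in $X$ and crosses no spike more than $60$
times.

First choose the rungs of the traces from all pairs $(z,\Delta)$ with
$z\in X$ on a leg of $\Delta$. There are at most $2|X|+2m$ such pairs, and
level rungs create no surplus. Let $S_1$ consist of $X$ and the points of
these traces. Now (1) can fail only at the last point $z_0\notin X$ of a
trace, in the spike $\Delta_1$ that the trace would enter next. Call such a
pair $(z_0,\Delta_1)$ a loose end.

\medskip
\noindent{\bf Claim.} {\em From each loose end there is a path, crossing no
spike more than $60$ times, whose last point is in $S_1$, or repeats an
earlier point of the path, or lies on a leg of only one spike.}
\medskip

Assuming this, add these $O(m)$ paths one at a time, stopping each as soon
as it reaches $X$ or an endpoint of a rung already chosen. Then (1) and (2)
hold. When an intermediate point is added it has exactly one rung in each
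of its two spikes, so each path raises the total surplus by at most $2$.
This gives (3). Finally (4) holds because a point of $S$ is in $X$, or is
the end of a path, or is an intermediate point outside $X$.

To prove the claim, let $z_0,\dots,z_k$ be the trace from the loose end. We
are done if $z_k$ is in $X$ or lies on a leg of only one spike. Otherwise
no $z_i$ is in $X$, and some spike is crossed $60$ times. So there is a set
$J$ of $60$ indices $i$ for which the points $z_i$ lie on one leg.

Slide the trace sideways: let $z_i(t)$ be $z_i$ moved along its leg by the
signed distance $t$, to the left of the direction of travel. Since the
spikes are isosceles, $z_{i-1}(t)z_i(t)$ is a level rung of $\Delta_i$ for
small $|t|$. Let $\ell_i(t)$ be its length. Let $s>0$ be the least value of
$|t|$ at which one of these rungs reaches a base or shrinks to an apex.
Exchanging left and right if necessary, we may assume this happens at
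$t=s$. For $|t|<s$ and $|t'|\leq s$,
\begin{equation} \label{bend}
|t'-t|\leq \tfrac14\ell_i(t)\quad\Longrightarrow\quad
z_{i-1}(t)z_i(t') \text{ is a rung of } \Delta_i .
\end{equation}
Indeed, this segment is within $\arcsin\frac14<15^\circ$ of being level,
and a level rung is within $15^\circ$ of being perpendicular to each leg.
There are now two cases.

\medskip
\noindent{\bf Case 1:} {\em $|z_i-z_j|\leq s/8$ for some $i<j$ in $J$.}
We close the path into a loop. Let $\beta_l$ be the apex angle of
$\Delta_l$, in radians. The rungs from $z_i$ to $z_j$ make angles at most
$\beta_{i+1}+\dots+\beta_j$ with the forward normal to the leg at $z_i$.
Since the trace returns to this leg, that sum is at least $\pi/2$. For
$|t|\leq s/2$ the point $z_l(t)$ is at distance at least $s/2$ from the
apex of $\Delta_l$, so
\[ \ell_l(t)\geq s\sin(\beta_l/2)\geq s\beta_l/\pi . \]
By \eqref{bend} we may change $t$ by up to $s\beta_l/(4\pi)$ at step $l$,
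and hence by any amount up to $s/8$, in either direction, during the steps
$i+1,\dots,j$. But $z_i=z_j(t)$ for some $|t|\leq s/8$. So we can follow
the trace to $z_i$ and then return to $z_i$ at step $j$.

\medskip
\noindent{\bf Case 2:} {\em $|z_i-z_j|>s/8$ for all $i<j$ in $J$.}
We steer the path into $S_1$. If one rung shrank to an apex at $t=s$, then
by the hypothesis on apexes its neighbors would shrink to the same apex,
and so would all the rungs. Every $z_i$ would then be at distance $s$ from
that apex, and the $z_i$ with $i\in J$ would coincide, which is false.
Hence $z_0(s),\dots,z_k(s)$ is a path of level rungs, one of which is a
base. Cut it at its points in $X$. Each piece, read forwards or backwards,
is the beginning of a trace from a point of $X$. Thus every $z_i(s)$ is in
$S_1$.

Put $t_0=0$ and
$t_i=\min\{s,\ t_{i-1}+\frac14\ell_i(t_{i-1})\}$, stopping if $t_i=s$. By
\eqref{bend} the points $z_i(t_i)$ form a path, and it suffices to show
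that some $t_i$ equals $s$. If not, then
$\sum_i\ell_i(t_{i-1})=4t_k<4s$, so this path has length less than $5s$.
Since $z_i(t_i)$ is within $s$ of $z_i$, any two of the $z_i$ are less than
$7s$ apart. But the $60$ points indexed by $J$ lie on a line, so two of
them are more than $59s/8>7s$ apart. This contradiction proves the claim.
\end{proof}

\section{Removing needles} \label{needles}

In this section and the next we move some vertices slightly and insert thin
cells. The new cells will be convex and positively oriented, and their
sides will match in pairs except along a boundary that does not change.
Adding winding numbers shows that such cells cover the old region exactly
once, so we need only check their angles.

Call a ladder {\bf paired} along a rail $L$ if the apex of every needle is
a vertex of $L$ at which $L$ is straight, each such vertex is the apex of
an even number of needles, and no needle is next to an end spike.

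\begin{lemma} \label{needle lemma}
Suppose a paired ladder has $k$ cells, of which $2j$ are needles. Then its
union can be re-meshed with $O(k(j+1))$ cells and the same boundary
vertices. Each end spike is cut into an odd number, at most $2j+1$, of
spikes with the same apex, and all other new cells are nice quadrilaterals.
Rungs that are not legs of needles remain covered by edges.
\end{lemma}

\begin{proof}
If $j=0$ there is nothing to do. Otherwise we insert two thin layers along
$L$, as in Figure \ref{fig2}. Let $\eta>0$ be small. At each apex $z$ of a
needle, take coordinates in which $z$ is the origin, $L$ is horizontal near
$z$ and the ladder lies above it, and define
\[
\begin{array}{lll}
a=\eta(-\sqrt3,3),\quad & b=\eta(0,4),\quad & c=\eta(\sqrt3,3),\\[2pt]
a'=\eta(-\sqrt3,5), & b'=\eta(0,5), & c'=\eta(\sqrt3,5).
\end{array}
\]
The kite $zcba$ has angles $60^\circ,90^\circ,120^\circ,90^\circ$, and the
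trapezoids $abb'a'$ and $cbb'c'$ have angles
$60^\circ,120^\circ,90^\circ,90^\circ$. Insert these three cells. Of the
rungs that ended at $z$, attach the leftmost to $a'$, the rightmost to
$c'$, and all the others to $b'$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42]
\fill[gray!20] (-12,0)--(12,0)--(12.2,2)--(1.732,5)--(-1.732,5)
   --(-12,2)--cycle;
\draw[thick] (-13,0)--(13.5,0) node[right] {$L$};
\draw (-12,0)--(-12,11)--(13.1,11)--(12,0);
\draw (-12,1)--(-1.732,3)--(0,4)--(1.732,3)--(12.1,1);
\draw (-12,2)--(-1.732,5)--(1.732,5)--(12.2,2);
\draw (-4,11)--(-1.732,5)--(-1.732,3)--(0,0)--(1.732,3)--(1.732,5)
   --(4.4,11);
\draw (0,4)--(0,5)--(0.3,11);
\node[below] at (0,0) {$z$};
\node[below] at (12,0) {$x$};
\node[right] at (12.1,1.1) {$x'$};
\node[right] at (12.2,2.3) {$x''$};
\node at (-2.2,2.3) {$a$};
\node at (0,3.2) {$b$};
\node at (2.2,2.3) {$c$};
\node at (-2.7,5.5) {$a'$};
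\node at (0.7,5.7) {$b'$};
\node at (2.8,5.5) {$c'$};
\end{tikzpicture}
\caption{\label{fig2} Two needles with apex $z$ become quadrilaterals. The
shaded layers are really much thinner than shown.}
\end{figure}

Every other vertex $x$ of $L$, except the apexes of the end spikes, lies on
exactly one rung. Mark points $x'$ and $x''$ on that rung at distances
$\eta^2$ and $2\eta^2$ from $x$. Join the points $x'$ and $a,b,c$ in their
order along $L$ to form a curve $L'$, and join the points $x''$ and
$a',b',c'$ to form $L''$. If there are end spikes, extend both curves to
their apexes; this cuts each end spike into three spikes. Each old
quadrilateral has given up two thin quadrilaterals along its side on $L$.
We check that they are nice when $\eta$ is small.

Their angles at $x$, $x'$ and $x''$ tend to an angle of the old
quadrilateral or to its supplement, so they are strict. Now consider the
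two on the right of an apex $z$; the left is symmetric. The angle at $z$ is
exactly $60^\circ$. The next vertex of $L'$ after $c$ is no higher than
$c$, so the lower quadrilateral has an angle at $c$ that is at most
$120^\circ$ and tends to $120^\circ$. The angles of the upper one at $c$
and $c'$ tend to $90^\circ$.

Beyond $L''$ there is again a ladder with $k$ cells. The first and last
needles at each $z$ have become quadrilaterals, with the short sides $a'b'$
and $b'c'$ parallel to $L$. The rungs at $z$ made strict angles with $L$,
because the two extreme ones were sides of strict quadrilaterals and $L$ is
straight at $z$. So these new quadrilaterals are strict. All other cells of
the ladder have only been moved slightly. The remaining needles have their
apexes at the points $b'$, where $L''$ is straight. Thus the new ladder is
paired along $L''$ and has at least two fewer needles.

After at most $j$ such rounds there are no needles left. Each round adds
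$O(k)$ cells, adds two spikes at each end, and moves only legs of needles.
\end{proof}

\section{Meshing around a vertex} \label{vertex}

Let $v$ be a vertex of $\Gamma$ or a point not on $\Gamma$. The edges of
$\Gamma$ at $v$ divide a neighborhood of $v$ into sectors; if there are no
such edges, use an arbitrary ray to form one sector of $360^\circ$. Bisect
sectors of angle at least $120^\circ$ until none remain. Each resulting
sector is either {\bf wide}, with angle in $[60^\circ,120^\circ)$, or
{\bf narrow}, with angle below $60^\circ$. A narrow sector is an undivided
angle of $\Gamma$. The {\bf marked directions} at $v$ are the sides of all
the sectors and the bisectors of the wide ones. Consecutive marked
directions are less than $60^\circ$ apart.

\begin{lemma} \label{vertex lemma}
Suppose $v$ is surrounded in a mesh by $d$ spikes with apex $v$. Suppose
there is an edge in every marked direction, and an even number of spikes
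between any two consecutive marked directions. Then the union of these
spikes can be re-meshed with $O(d^2)$ quadrilaterals and the same boundary
vertices, so that the edges along the sides of the sectors remain covered.
All angles lie in $[60^\circ,120^\circ]$, except for the undivided angles
of the narrow sectors at $v$.
\end{lemma}

\begin{proof}
Let $P$ be the polygon inscribed in a small circle around $v$ with its
corners in the marked directions. Cut off the edges in the marked
directions at these corners. Detach each other edge from $v$ and attach it
to the midpoint of the side of $P$ that it crossed. A side of $P$ subtends
less than $60^\circ$ at $v$, so every ray from $v$ that meets it does so at
a strict angle. Hence, if the circle is small enough, the $d$ spikes become
a cyclic ladder around $P$. Along each side of $P$ there are two
quadrilaterals, and between them an even number of needles (possibly none)
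with apex at the midpoint. So the ladder is paired along $\partial P$, and
Lemma \ref{needle lemma} replaces it by $O(d^2)$ nice quadrilaterals. The
rungs at the corners of $P$ remain covered.

It remains to mesh $P$ so that the boundary vertices are its corners and
the midpoints of its sides. Rescale so that the circle has radius $1$, and
consider a sector of angle $\alpha$ between the radii $va$ and $vb$. Let
its bisector meet $\partial P$ at $e$. This is the midpoint of a side if
the sector is narrow, and a corner if it is wide. Take $p\in va$ and
$q\in vb$ at distance $r$ from $v$, where $r=\frac14$ for a narrow sector
and $r=\frac12$ for a wide one. Let $c$ be the point on the bisector with
$\angle vcp=60^\circ$. It lies between $v$ and $e$, since
$|vc|\leq r/\sin60^\circ<\cos30^\circ<|ve|$. See Figure \ref{fig3}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (v) at (0,0);
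\coordinate (a) at (20:5);
\coordinate (b) at (-20:5);
\coordinate (p) at (20:1.25);
\coordinate (q) at (-20:1.25);
\coordinate (c) at (1.421,0);
\coordinate (e) at (4.698,0);
\draw[thick] (v)--(a)--(b)--cycle;
\draw[thick] (p)--(c)--(q) (c)--(e);
\foreach \t in {0.3333,0.6667}
  {\draw[dashed] ($(p)!\t!(a)$)--($(c)!\t!(e)$)--($(q)!\t!(b)$);}
\node[left] at (v) {$v$};
\node[right] at (a) {$a$};
\node[right] at (b) {$b$};
\node[right] at (e) {$e$};
\node[above] at (p) {$p$};
\node[below] at (q) {$q$};
\node[above right] at (c) {$c$};
\begin{scope}[xshift=7cm]
\coordinate (V) at (0,0);
\coordinate (A) at (45:3);
\coordinate (B) at (-45:3);
\coordinate (P) at (45:1.5);
\coordinate (Q) at (-45:1.5);
\coordinate (C) at (1.673,0);
\coordinate (E) at (3,0);
\end{scope}
\draw[thick] (V)--(A)--(E)--(B)--cycle;
\draw[thick] (P)--(C)--(Q) (C)--(E);
\draw[dashed] ($(P)!0.5!(A)$)--($(C)!0.5!(E)$)--($(Q)!0.5!(B)$);
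\draw[dashed] ($(V)!0.5!(Q)$)--($(P)!0.5!(C)$)--($(A)!0.5!(E)$);
\draw[dashed] ($(V)!0.5!(P)$)--($(Q)!0.5!(C)$)--($(B)!0.5!(E)$);
\node[left] at (V) {$v$};
\node[right] at (A) {$a$};
\node[right] at (B) {$b$};
\node[right] at (E) {$e$};
\node[above left] at (P) {$p$};
\node[below left] at (Q) {$q$};
\node[above right] at (C) {$c$};
\end{tikzpicture}
\caption{\label{fig3} The meshes of a narrow and a wide sector of $P$.}
\end{figure}

The kite $vpcq$ has angles
$\alpha,\ 120^\circ-\frac\alpha2,\ 120^\circ,\ 120^\circ-\frac\alpha2$. The
quadrilateral $paec$ has angle $60^\circ+\frac\alpha2$ at $p$ and
$120^\circ$ at $c$. Its angles at $a$ and $e$ are $90^\circ-\frac\alpha2$
and $90^\circ$ in a narrow sector, and both are $90^\circ-\frac\alpha4$ in
a wide one. The quadrilateral $qbec$ is its mirror image. All these angles
are as required.

In a wide sector, double this mesh. In a narrow sector, leave the kite
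alone, and use Lemma \ref{split} to cut each of the other two cells into
three at the points that trisect $pa$, $ce$ and $qb$. In both cases the
radii are divided into four equal parts, so the sectors fit together. This
meshes $P$ with $O(d)$ cells and the correct boundary vertices.
\end{proof}

\section{The proof of Theorem \ref{main}} \label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We build the mesh in six steps and count cells as we go.

\medskip
{\bf Step 1:} Enclose $\Gamma$ in the interior of a large triangle, and
extend it to a triangulation of that triangle without further vertices.
There are $O(n)$ triangles. Call the vertices of $\Gamma$ and the incenters
of the triangles {\bf centers}. Mesh each triangle by Lemma \ref{template},
prescribing the marked directions at each center, and also the multiples of
$30^\circ$ at each vertex. Only $O(1)$ of these directions point into any
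one triangle, because there are $O(1)$ marked directions between
consecutive edges of $\Gamma$. We get $O(n)$ cells, and the outer spikes
have apex angles at most $30^\circ$.

\medskip
{\bf Step 2:} Suppose an outer spike has legs of lengths $r_1\leq r_2$. Its
base is a rung, so by \eqref{ratio} we can choose $r$ with
$r_2/\lambda<r<r_1$. The two points of the legs at distance $r$ from the
apex cut off an isosceles spike. Apply Lemma \ref{path lemma} to these
isosceles spikes. For $X$ take the ends of their bases, together with all
vertices of the cells of Step 1 that are not vertices of the triangulation.
We obtain a set $S$ and a family of rungs.

A point of $S$ may be interior to a leg of an outer spike but farther than
$r$ from the apex. Join each such point to the point at distance $r$ on the
other leg. By \eqref{ratio} and the choice of $r$ this segment is a rung,
and by Lemma \ref{path lemma}(4) we add only $O(n)$ rungs in this way. Now
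the endpoints of the chosen rungs of each outer spike are exactly the
points of $S$ interior to its legs. Each outer spike has $O(n)$ chosen
rungs, and the total surplus is $O(n)$.

\medskip
{\bf Step 3:} If two chosen rungs $x_1y_2$ and $x_2y_1$ of a spike cross,
where $x_1,x_2$ are on the same leg, replace them by $x_1y_1$ and $x_2y_2$
and discard duplicates. The new ratios in \eqref{ratio} lie between the old
ones, so the new segments are rungs. The set of endpoints is unchanged, and
neither the number of rungs nor the surplus increases. The total length
decreases, so after finitely many exchanges there are no crossings. Cut the
outer spikes along the resulting rungs.

\medskip
{\bf Step 4:} By Lemma \ref{template}, the only vertices that can still be
interior to a side of a cell are points of $S$ on the bottoms of stacks of
rectangles. By Lemma \ref{path lemma}(4) there are $O(n)$ of them. From
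each one, cut vertically through the stack and then on to the incenter.
This adds $O(1)$ cells each time.

We now have a mesh of the large triangle by strict cells whose edges cover
the edges of $\Gamma$. Each of the $O(n)$ bands has become a ladder with
$O(n)$ cells. These ladders have $O(n)$ needles altogether. The apex of a
needle is interior to a leg of an outer spike, so the rail is straight
there. The only cells outside the ladders are $O(n)$ spikes with apexes at
incenters.

\medskip
{\bf Step 5:} Double the mesh. There is now an even number of spikes
between consecutive marked directions at each center. Each ladder splits
into two along the curve through the midpoints of its rungs. Each old
needle gives two needles in the half containing its apex and two
quadrilaterals in the other half, and each new end spike is next to a
trapezoid. So each half is paired along the old rail that it contains.

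Apply Lemma \ref{needle lemma} to all the halves. If the $i$th half has
$2j_i$ needles, the number of cells produced is
\[ \sum_i O\bigl(n(j_i+1)\bigr)=O(n^2), \]
since there are $O(n)$ halves and $\sum_i j_i=O(n)$. All cells are now nice
quadrilaterals, except for $O(n)$ spikes whose apexes are centers or
corners of the large triangle. Each end spike was cut into an odd number of
spikes, so the number between consecutive marked directions is still even.

\medskip
{\bf Step 6:} Apply Lemma \ref{vertex lemma} at every center $v$. If there
are $d_v$ spikes at $v$, then $\sum_v d_v=O(n)$, so this creates
$\sum_v O(d_v^2)=O(n^2)$ cells. The vertices of $\Gamma$ are still mesh
vertices and its edges are still covered by mesh edges, so the interior of
each cell lies in a single component of the complement of $\Gamma$. Discard
the cells in the unbounded component. These include the only remaining
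spikes, those at the corners of the large triangle.

What is left is a conforming mesh of $\Gamma$ by $O(n^2)$ quadrilaterals.
All its angles lie in $[60^\circ,120^\circ]$ except those of the narrow
sectors, which are undivided angles of $\Gamma$ smaller than $60^\circ$.
\end{proof}

Theorem 15.1 of \cite{B-quad} adds to Theorem \ref{main} that, with
$O(n^2/\theta^2)$ elements, all but $O(n/\theta^2)$ of the angles can be
kept within $2\theta$ of $90^\circ$. We have not proved that supplement
here. Can the construction above be made to give it, with the same
dependence on $\theta$?

\end{document}
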